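\documentclass[11pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\OPT}{\mathrm{OPT}}

\title{$\frac{13}{9}$-approximation for Graphic TSP from a Single Join}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The graphic Travelling Salesman Problem asks for a shortest closed walk through all vertices of an unweighted graph. In 2011 Mucha proved that the algorithm of M\"omke and Svensson approximates it within a factor of $\frac{13}{9}$. Better factors have since been obtained by more involved arguments. We give a short proof of Mucha's theorem. We attach a pendant edge to each non-root vertex of a depth-first search tree and move the back-edges to the new leaves. In the resulting graph, \emph{every} edge set with the same degree parities as the enlarged tree corresponds to a tour. A smallest such set is found by one minimum join computation, and two elementary inequalities bound its size. Mucha's factor of $\frac{19}{12}+\varepsilon$ for the path version follows as well.
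\vspace{0.3cm}

\noindent {\bf Subject Classification:} approximation algorithms, graphic TSP, $T$-joins
\end{abstract}

\section{Introduction and related work}

The metric Travelling Salesman Problem (TSP) is a central problem of approximation algorithms. Christofides~\cite{christofides} approximated it within $\frac32$, and Wolsey~\cite{wolsey} showed that this guarantee holds against the Held-Karp relaxation. For general metrics the factor has been lowered only by a tiny constant~\cite{kko}.

Much more is known about \emph{graphic TSP}. Its input is a connected graph $G$ on $n$ vertices. The task is to find a smallest \emph{tour}, that is, a connected spanning multigraph made of edges of $G$ in which all degrees are even. In the path version, \emph{graphic TSPP}, two given vertices $s\neq t$ must have odd degree instead.

Oveis Gharan, Saberi and Singh~\cite{singh} were the first to go below $\frac32$ for graphic TSP. M\"omke and Svensson~\cite{momke} then reached $1.461$. They reduce to 2-vertex-connected graphs, compute an integral minimum cost circulation in a network built from a depth-first search (DFS) tree, convert it into a removable pairing of edges, and obtain the tour from a perfect matching in a cubic gadget graph. Mucha~\cite{mucha} proved that the same algorithm has factor $\frac{13}{9}$, and obtained $\frac{19}{12}+\varepsilon$ for paths. He bounds one part of the circulation by a two-dimensional knapsack problem, and the other by a case analysis over three types of vertices.

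Two later papers improve the factor for tours. Seb\H{o} and Vygen~\cite{sebo} obtain $\frac75$, and $\frac32$ for paths. They combine removable pairings with Frank's theorem on even ears, specially structured ear-decompositions and matroid intersection; see also the book~\cite{book}. Recently Gupta, Sohrabi and Tun\c{c}el~\cite{gupta} obtained $\frac{89}{64}$. They replace removable pairs by removable stars and the circulation by a degree-bounded join problem, and they combine two fractional solutions of its blossom inequalities. Any factor for tours carries over to paths with an arbitrarily small loss~\cite{tvz}.

\subsection{Our results}

We give a short proof that a tour of size at most $\frac{13}{9}$ times the Held-Karp bound can be found in polynomial time. We also recover Mucha's finer estimate $\frac{10}{9}\OPT_{LP}+\frac13 n$ and his factor for paths. The contribution is the proof, and we claim no new factor.

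The algorithm solves the LP, runs a DFS, and computes one unweighted minimum join in an auxiliary graph. The join itself is the tour. It is automatically connected, because a vertex of odd degree has at least one incident edge. The proof needs no reduction to 2-connected graphs, circulations, removable pairings, ear-decompositions, degree bounds or knapsack problem. Apart from solving the LP, it relies on two classical results: the sparsity of extreme points, also used in~\cite{momke,mucha,gupta}, and the Edmonds-Johnson theorem on joins.

Several ingredients come from earlier work. Bounding a join by a fractional solution built from the LP is Wolsey's idea~\cite{wolsey}. M\"omke and Svensson~\cite{momke} introduced the greedy DFS tree and the splitting of a vertex according to the subtrees of its children. The weight $\frac13$ and the induction for connectivity also appear in their paper, and our Lemma~\ref{lem:tour} is the counterpart of their circulation bound. The construction closest to ours is that of Gupta et al.~\cite{gupta}, who already avoid circulations by splitting off the same stars of edges and optimizing over joins. They tie each new vertex to its original by a connector edge and control connectivity with loops and degree bounds. We instead keep a second copy of each tree-edge, which leaves an unconstrained join problem with only two kinds of cuts to check. Finally, Facts~\ref{fact:star} and~\ref{fact:vertex} are variants of the two local estimates of Mucha~\cite{mucha}, and the second uses the same cuts as~\cite{momke,mucha}. We put them in a form that can be proved in a few lines.

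\subsection{Organization of the paper}

Section~\ref{sec:prelim} states the two classical theorems and fixes notation. Section~\ref{sec:tour} constructs the tour and bounds its size in terms of a quantity $D$, which is estimated in Section~\ref{sec:bound}. The approximation factors are derived in Section~\ref{sec:applications}.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $G=(V,E)$ is a connected simple graph with $n\ge2$ vertices. We write $\delta(S)$ for the set of edges with exactly one end in $S$, and we put $x(F)=\sum_{e\in F}x_e$ and $\alpha^+=\max(\alpha,0)$.

\paragraph{Held-Karp Relaxation.}
The program $LP(G)$ is
\[ \min\{\,x(E) \;:\; x\ge0,\ \ x(\delta(S))\ge2 \text{ for all } \emptyset\ne S\subsetneq V\,\}. \]
The edge multiplicities of any tour are feasible, so its value $\OPT_{LP}(G)$ is at most the size of an optimal tour. Adding the constraints for single vertices gives $\OPT_{LP}(G)\ge n$. An optimal extreme point can be computed in polynomial time~\cite{gls}.

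\begin{theorem}[Cornu\'ejols, Fonlupt, Naddef~{\cite[Theorem 4.9]{cornuejols}}]
\label{thm:sparse}
Every extreme point of the feasible region of $LP(G)$ has at most $2n-1$ nonzero coordinates.
\end{theorem}

\paragraph{Joins.}
For a set $Q$ of vertices, a \emph{$Q$-join} is a set of edges whose odd-degree vertices are exactly those of $Q$.

\begin{theorem}[Edmonds, Johnson~\cite{edmonds}]
\label{thm:join}
Let $Q$ be a set of vertices of a connected graph, with $|Q|$ even. A smallest $Q$-join can be found in polynomial time. Its size is at most $\sum_e y_e$ for every nonnegative edge weighting $y$ such that $y(\delta(S))\ge1$ whenever $|S\cap Q|$ is odd.
\end{theorem}

\paragraph{The Greedy DFS Tree.}
Fix a feasible solution $x$ of $LP(G)$ and delete all edges with $x_e=0$. The graph stays connected because of the cut constraints. Run a DFS from any root $r$, always moving from the current vertex to an unvisited neighbour along an edge of largest $x$-value. Let $T$ be the resulting tree. Edges outside $T$ are called \emph{back-edges}, and $m$ denotes their number. As in any DFS, each back-edge joins a vertex to one of its ancestors.

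Let $T_w$ be the set of descendants of $w$, including $w$. For a vertex $w\ne r$ with parent $p(w)$ we use the following notation:
\begin{itemize}
\item $t_w$ is the tree-edge $\{w,p(w)\}$;
\item $B_w$ is the set of back-edges between $T_w$ and $p(w)$, and $b_w=x(B_w)$;
\item $z_w=x_{t_w}+b_w$ is the total value of the edges between $T_w$ and $p(w)$;
\item $a_w$ is the total value of the edges between $T_w$ and proper ancestors of $p(w)$.
\end{itemize}
Each back-edge lies in exactly one set $B_w$. Every edge leaving $T_w$ ends at $p(w)$ or above it, so
\begin{equation}
\label{eq:cut}
z_w+a_w=x(\delta(T_w))\ge2.
\end{equation}

\section{New construction of the tour}
\label{sec:tour}

This section proves the following bound.

\begin{lemma}
\label{lem:tour}
A tour with at most $\frac43(n-1)+\frac23D$ edges can be found in polynomial time, where
\[ D=\sum_{w\ne r}\Big((b_w-1)^+ + (1-a_w)^+\Big). \]
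\end{lemma}

The idea is to double $T$ and then detach the second copy of each edge from its upper end, so that we again have a tree.

\begin{definition}
The graph $G^*$ is obtained from $G$ as follows. For each $w\ne r$, add a new vertex $w^*$ and the edge $\{w,w^*\}$, and replace every back-edge $\{u,p(w)\}\in B_w$ by $\{u,w^*\}$. Let $T^*$ be the spanning tree of $G^*$ consisting of $T$ and all the edges $\{w,w^*\}$. Let $Q$ be the set of vertices of odd degree in $T^*$.
\end{definition}

We regard $w^*$ as a copy of the \emph{parent} of $w$. Merging each $w^*$ into $p(w)$ turns any edge set $J$ of $G^*$ into a multiset $\pi(J)$ of $|J|$ edges of $G$. In particular, $\pi(T^*)$ is the doubled tree.

\begin{fact}
\label{fact:tour}
If $J$ is a $Q$-join in $G^*$, then $\pi(J)$ is a tour of $G$.
\end{fact}

\begin{proof}
The degrees of $J$ and $T^*$ have the same parity at every vertex, and merging vertices preserves this. All degrees of $\pi(T^*)$ are even, hence so are those of $\pi(J)$.

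Each $w^*$ is a leaf of $T^*$, so it has odd degree in $J$. All neighbours of $w^*$ lie in $T_w$. Therefore $\pi(J)$ contains an edge between $p(w)$ and $T_w$, for every $w\ne r$. By induction from the leaves of $T$, each set $T_v$ induces a connected subgraph of $\pi(J)$. This includes $T_r=V$.
\end{proof}

\begin{proof}[Proof (of Lemma~\ref{lem:tour})]
We output $\pi(J)$ for a smallest $Q$-join $J$. To bound $|J|$, define weights on the edges of $G^*$ by
\[
y_e=\begin{cases}
\frac13+\frac23(1-b_w)^+ & \text{if } e=\{w,w^*\},\\[2pt]
\frac13+\frac23(1-a_w)^+ & \text{if } e=t_w,\\[2pt]
\frac23x_f & \text{if $e$ replaces the back-edge $f$.}
\end{cases}
\]
Suppose that $|S\cap Q|$ is odd. Summing the degrees in $T^*$ over $S$ shows that $\delta(S)$ contains an odd number of edges of $T^*$. If it contains at least three, then $y(\delta(S))\ge1$. Otherwise it contains a single edge $e$ of $T^*$, and the sides of the cut are the two components of $T^*-e$.
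\begin{itemize}
\item If $e=\{w,w^*\}$, one side is $\{w^*\}$. Hence $y(\delta(S))=y_e+\frac23b_w\ge1$.
\item If $e=t_w$, one side is $T_w\cup\{u^*:u\in T_w\}$. It contains no proper ancestor of $p(w)$ and no copy of one. Thus all back-edges counted in $a_w$ still cross the cut after their replacement, and $y(\delta(S))\ge y_e+\frac23a_w\ge1$.
\end{itemize}
Theorem~\ref{thm:join} therefore applies. Since $T^*$ has $2(n-1)$ edges and $b+(1-b)^+=1+(b-1)^+$, it gives
\[ |J|\le\frac23(n-1)+\frac23\sum_{w\ne r}\Big(b_w+(1-b_w)^+ +(1-a_w)^+\Big)=\frac43(n-1)+\frac23D. \qedhere \]
\end{proof}

\section{Upper bound for $D$}
\label{sec:bound}

We pay for $D$ by charging $\frac16$ to each back-edge and the rest to the fractional degrees of the vertices.

\begin{lemma}
\label{lem:D}
$D\le\frac16m+2x(E)-2(n-1)$.
\end{lemma}

Substituting this into Lemma~\ref{lem:tour} cancels the terms $n-1$ and gives the statement used in the applications.

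\begin{corollary}
\label{cor:round}
Given a feasible solution $x$ of $LP(G)$ with $n-1+m$ nonzero coordinates, one can find in polynomial time a tour with at most $\frac43x(E)+\frac19m$ edges.
\end{corollary}

The lemma follows from two local inequalities. The first is the only place where the greedy rule is used.

\begin{fact}
\label{fact:star}
For every $w\ne r$ we have $(b_w-1)^+\le\frac16|B_w|+(z_w-2)^+$.
\end{fact}

\begin{proof}
Let $k=|B_w|$. When the search chose $t_w$, all of $T_w$ was unvisited, so no edge of $B_w$ has a larger value than $t_w$. Hence $b_w\le kx_{t_w}=k(z_w-b_w)$, and so
\begin{equation}
\label{eq:star}
b_w-1\le\frac{k}{k+1}z_w-1=\frac{k-1}{k+1}+\frac{k}{k+1}(z_w-2).
\end{equation}
The last term is at most $(z_w-2)^+$. Also $\frac{k-1}{k+1}\le\frac k6$, since this is equivalent to $(k-2)(k-3)\ge0$ and $k$ is an integer. The claimed bound is nonnegative, so it holds for $(b_w-1)^+$ too.
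\end{proof}

\begin{fact}
\label{fact:vertex}
For every vertex $v$ we have
\[ \sum_{w:\,p(w)=v}\Big((z_w-2)^+ +2(1-a_w)^+\Big)\le
\begin{cases} x(\delta(v))-2 & \text{if } v\ne r,\\ x(\delta(v)) & \text{if } v=r.\end{cases} \]
\end{fact}

\begin{proof}
Let $W$ be the set of children $w$ of $v$ with $a_w<1$, and let $\rho=x(\delta(v))-\sum_{w\in W}z_w$ be the total value of the edges at $v$ that do not go to their subtrees.

By~\eqref{eq:cut} we have $(z_w-2)^+\le z_w+a_w-2$, so each $w\in W$ contributes at most $z_w-a_w$ to the sum. The values $z_w$ of the other children add up to at most $\rho$, so together these children contribute at most $(\rho-2)^+=\rho-\min(\rho,2)$. The whole sum is therefore at most
\[ x(\delta(v))-\Big(\min(\rho,2)+\sum_{w\in W}a_w\Big). \]
The expression in parentheses is nonnegative, which settles the case $v=r$. If $v\ne r$, the cut constraint for the set $\{v\}\cup\bigcup_{w\in W}T_w$ reads $\rho+\sum_{w\in W}a_w\ge2$, so the expression is at least $2$.
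\end{proof}

\begin{proof}[Proof (of Lemma~\ref{lem:D})]
Apply Fact~\ref{fact:star} to each $w\neq r$, and then Fact~\ref{fact:vertex} to each $v$:
\[ D\le\frac m6+\sum_{w\ne r}\Big((z_w-2)^+ +(1-a_w)^+\Big)\le\frac m6+\sum_{v\in V}x(\delta(v))-2(n-1). \]
The last sum equals $2x(E)$.
\end{proof}

\section{Applications to graphic TSP and TSPP}
\label{sec:applications}

\begin{theorem}
\label{thm:main}
A tour with at most $\frac{13}{9}\OPT_{LP}(G)$ edges can be found in polynomial time. In particular, graphic TSP has a $\frac{13}{9}$-approximation algorithm.
\end{theorem}

\begin{proof}
Apply Corollary~\ref{cor:round} to an optimal extreme point of $LP(G)$. By Theorem~\ref{thm:sparse} we have $m\le n\le\OPT_{LP}(G)$, and $\frac43+\frac19=\frac{13}{9}$.
\end{proof}

This completes the proof of the main theorem. We now recover the two other guarantees of~\cite{mucha}.

\begin{remark}
The same tour has at most $\frac{10}{9}\OPT_{LP}(G)+\frac13n$ edges. The proof of Lemma~\ref{lem:tour} uses only $x\ge0$, so we may keep $T$ and evaluate $D$ at the weights $\bar x_e=\min(x_e,1)$. This leaves $(1-a_w)^+$ unchanged and replaces $b_w$ by $\bar b_w=\bar x(B_w)$. With $k=|B_w|$ we have
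\[ (\bar b_w-1)^+\le\tfrac16k+\tfrac56(z_w-2)^+. \]
For $k\le5$ this follows from~\eqref{eq:star}. For $k\ge6$, put $\tau=\bar x_{t_w}\le1$. Then $\bar b_w\le k\tau$ and $\bar b_w\le z_w-\tau$, so
\[ \bar b_w\le\tfrac16k\tau+\tfrac56(z_w-\tau)\le\tfrac16(k-5)+\tfrac56z_w<1+\tfrac16k+\tfrac56(z_w-2). \]
Fact~\ref{fact:vertex} now bounds the new value of $D$ by $\frac16n+\frac53(\OPT_{LP}(G)-n+1)$, and Lemma~\ref{lem:tour} gives the claim.
\end{remark}

\begin{theorem}
\label{thm:path}
For every fixed $\varepsilon>0$, graphic TSPP has a $(\frac{19}{12}+\varepsilon)$-approximation algorithm.
\end{theorem}

\begin{proof}
Let $LP(G,s,t)$ be obtained from $LP(G)$ by lowering the right-hand side to $1$ for the cuts that separate $s$ from $t$. Let $x$ be an optimal extreme point of it. Then $x(E)$ is a lower bound on the optimum, and the constraints for single vertices give $x(E)\ge n-1$. Let $d$ be the distance from $s$ to $t$.

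Let $G_L$ be $G$ together with a new $s$-$t$ path of $L\geq 3$ edges. A vector is feasible for $LP(G,s,t)$ exactly when its extension by ones on the new edges is feasible for $LP(G_L)$. Indeed, the cheapest extension of a cut of $G$ contains one new edge if the cut separates $s$ from $t$, and none otherwise, while a cut of $G_L$ that does not split $V$ contains at least two new edges.

Let $u_1,u_2$ be the new vertices of $G_3$. The constraints for $\{u_1\}$, $\{u_2\}$ and $\{u_1,u_2\}$ are all tight exactly when the three new edges have value $1$. The extended vectors thus form a face of the feasible region of $LP(G_3)$. Hence $x$ can be computed in polynomial time, and its extension is an extreme point of that region. By Theorem~\ref{thm:sparse} this extension has $m\le n+2$. Lengthening the new path does not change $m$. For $L=d+2$, Corollary~\ref{cor:round} therefore gives a tour of $G_L$ with at most $\frac43(x(E)+L)+\frac19(n+2)$ edges.

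The multiplicities of the $L$ new edges in this tour all have the same parity. Delete the new edges and vertices. Each remaining component contains $s$ or $t$.
\begin{itemize}
\item If the multiplicities were odd, we deleted at least $L$ edges. Now $s$ and $t$ are the only vertices of odd degree, so they lie in the same component.
\item If they were even, at most one was zero, because the tour was connected. So we deleted at least $2(L-1)=L+d$ edges. We add a shortest $s$-$t$ path of $G$.
\end{itemize}
In both cases we obtain a TSPP solution with at least $L$ fewer edges than the tour, hence of size at most
\[ A_1=\tfrac43x(E)+\tfrac19(n+2)+\tfrac13(d+2). \]

As in~\cite{momke,mucha}, we compare it with a spanning tree of $G$ in which all edges off the $s$-$t$ path are doubled. That solution has size at most $A_2=2(n-1)-d$. The better of the two has size at most
\[ \frac34A_1+\frac14A_2=x(E)+\frac{7n+2}{12}\le\frac{19}{12}x(E)+\frac34. \]
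This is at most $(\frac{19}{12}+\varepsilon)x(E)$ when $n-1\ge\frac{3}{4\varepsilon}$. The remaining instances have bounded size and are solved by exhaustive search.
\end{proof}

\end{document}
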